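# A direct proof that random Steiner complexes are coboundary expanders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lubotzky, Luria and Rosenthal proved that the union of a large constant number of random Steiner systems is a coboundary expander. Their proof is an induction over links, using the Evra–Kaufman local-to-global theorem and Friedman's eigenvalue bound. We give a short elementary proof that uses none of these. It shows that the complex contains a fixed fraction of the expected number of cells of every coboundary of the complete complex. In dimension $d$ it gives expansion at least $1/(24(d+1))$, for the complex and all its links, from $O(d^6)$ Steiner systems.

## 1. Introduction

### 1.1 The model

Fix $d\ge2$. We call the subsets of $[n]$ of sizes $d+1$, $d$ and $d-1$ *cells*, *faces* and *ridges*. A *Steiner system* is a set of cells covering every face exactly once. Two cells *conflict* if they have a face in common; in particular, a cell conflicts with itself.

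We use the random Steiner system of Lubotzky, Luria and Rosenthal [LLR], which is built in two stages.

1. The *greedy stage* repeatedly adds a cell chosen uniformly among those that conflict with no cell already chosen. It stops when at most $n^{d-\gamma}$ faces are uncovered, where $\gamma=\gamma(d)>0$, and aborts if it gets stuck earlier.
2. The *completion stage* adds cells to form a Steiner system.

As in [LLR], the completion stage is a black box provided by Keevash [K], and $n$ satisfies the necessary divisibility conditions. The procedure succeeds with probability $1-o(1)$, and the law of its output is invariant under permutations of $[n]$. We use nothing else about it.

Let $S_1,\dots,S_k$ be independent outputs. Let $X=X_{n,k}$ be the complex with complete $(d-1)$-skeleton and cell set $S_1\cup\dots\cup S_k$. The *degree* of a face is the number of cells of $X$ containing it, and is at most $k$.

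Throughout, $d$ and $k$ are fixed and $n$ is large. "Whp" means with probability tending to $1$ as $n\to\infty$. We condition each run on success. This preserves independence and invariance, and does not affect whp statements.

### 1.2 Expansion

Let $A$ be a family of $r$-subsets of a ground set $V$. Write $\delta A$ for the family of **all** $(r+1)$-subsets of $V$ that contain an odd number of members of $A$. Thus $\delta$ always denotes the coboundary in the complete complex. Families are added modulo $2$, so $\delta$ is linear and $\delta\delta=0$.

Let $Y$ be an $r$-dimensional complex on $V$ with complete $(r-1)$-skeleton and with $f$ simplices of dimension $r$. Put
$$
\|A\|=\frac{\sum_{\sigma\in A}\deg_Y\sigma}{(r+1)f},\qquad
\|[A]\|=\min_C\|A+\delta C\|,\qquad
\|\delta_YA\|=\frac{|Y\cap\delta A|}{f},
$$
where $C$ ranges over families of $(r-1)$-subsets. The *coboundary expansion* $h(Y)$ is the largest constant such that $\|\delta_YA\|\ge h(Y)\|[A]\|$ for all $A$.

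For $|\rho|\le d-1$, the *link* $X_\rho=\{\sigma\subseteq[n]\setminus\rho:\sigma\cup\rho\in X\}$ is such a complex, with $r=d-|\rho|$. Note that $X_\emptyset=X$. If $\rho$ is a ridge, then $X_\rho$ is a graph, and $\lambda(X_\rho)$ denotes the second largest absolute value of an eigenvalue of its normalized adjacency matrix.

### 1.3 Previous results

Dotterrer and Kahle [DK] asked for coboundary expanders whose faces have bounded degree. Lubotzky and Meshulam [LM] constructed them for $d=2$ from random Latin squares. The general case is the following theorem.

**Theorem A** ([LLR, Theorem 2.4]). *There are $k_0,\varepsilon,\varepsilon_0>0$, depending only on $d$, such that for every $k\ge k_0$ the following hold whp.*

- **(a)** *In every link $Y=X_\rho$ with $|\rho|\le d-2$, we have $\|\delta_YA\|\ge\varepsilon c\,\|[A]\|$ whenever $\|[A]\|\ge c$.*
- **(b)** *Every ridge $\rho$ satisfies $\lambda(X_\rho)\le\bar\lambda$.*
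- **(c)** *$h(X)\ge\varepsilon_0$. That is, $X$ is a $(d,k,\varepsilon_0)$-coboundary expander.*

Here $c=c(d,|\rho|)$ and $\bar\lambda=\bar\lambda(d)$ are certain positive constants, chosen so that (a) and (b) imply (c).

In [LLR], part (a) comes from an analysis of the greedy stage inside each link, and (b) from Friedman's theorem [F]. Part (c) is deduced by induction over links, applying the local-to-global theorem of Evra and Kaufman [EK] at each step.

Local-to-global theorems have since been improved by Dikstein and Dinur [DD] and by Kaufman and Mass [KM], but I know of no proof of Theorem A that avoids them. Mészáros [M] used the same inductive scheme for unions of determinantal hypertrees, and notes that his bound on $k$ is at least doubly exponential in $d$.

Coboundary expanders with bounded *vertex* degrees were constructed by Chapman and Lubotzky [CL] for $d=2$, and in a recent preprint [O] for $d\ge3$. These are different complexes. The proof in [O] uses buildings, homological stability and a cosystolic expansion theorem.

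### 1.4 What is new

**Theorem 1.** *Let $d\ge2$ and $k\ge2^{14}(d+1)^6$. Whp, every set $A$ of faces satisfies*
$$
|X\cap\delta A|\ \ge\ \frac1{16(d+1)}\cdot\frac kn\,|\delta A|.
$$

**Theorem 2.** *For the same $d$ and $k$, the following hold whp.*

- **(i)** *$h(X_\rho)\ge\dfrac1{24(d+1)}$ for every $\rho$ with $0\le|\rho|\le d-1$.*
- **(ii)** *$\lambda(X_\rho)\le25k^{-1/8}$ for every ridge $\rho$.*

Theorem 2 contains all of Theorem A. Part (i) gives (c). It also gives (a) for all $c$ at once, since (a) is vacuous for $c>1$. Part (ii) gives (b) for any prescribed $\bar\lambda$, once $k\ge(25/\bar\lambda)^8$. The polynomial threshold for coboundary expansion answers the request for an estimate in [LLR, Section 4].

The whole proof of coboundary expansion is in Sections 2 and 3. Its only probabilistic tools are Markov's inequality and the union bound. Part (ii) plays no role in it and is proved in Section 4 only to recover clause (b). Friedman's theorem gives a better rate there, which Theorem A does not require.

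**The idea.** A union bound over all sets $A$ fails because specifying a face can cost about $\log n$ bits, while the randomness supplies only $O(k)$ bits per face. Call a ridge *heavy* if it lies in more than $n/\sqrt k$ faces of $A$. The faces of $A$ through heavy ridges can be specified with $O(d\sqrt k\,|A|)$ bits in total, so the union bound works for that part of $A$. The remaining faces seldom share a cell of $X$ with another face of $A$, so they contribute nearly their full degree to the coboundary.

Sorting simplices by their degree in a cochain is familiar from [KKL, LM, EK], and using only the start of the greedy stage is an idea of [LLR]. The new step is to apply the union bound to the heavy part of each cochain. This removes both the distinction between small and large cochains and the induction over links.

## 2. Probabilistic estimates

Put
$$
a=\frac1{8(d+1)},\qquad w(F)=\sum_{i=1}^k|S_i\cap F|\quad\text{for a set $F$ of cells}.
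$$
So $w$ counts cells with multiplicity, and the cells through any face have total weight exactly $k$. The hypothesis on $k$ says that $\sqrt k\ge128(d+1)^3$.

For a ridge $\rho$, the pairs $\{u,v\}$ with $\rho\cup\{u,v\}\in S_i$ form a perfect matching on the $m=n-d+1$ vertices outside $\rho$. These $k$ matchings are independent, and they are uniform by invariance. Let $w_\rho(U)$ be the number of their edges inside $U\subseteq[n]\setminus\rho$, counted with multiplicity.

The first two lemmas are standard first-moment estimates; compare [M].

**Lemma 3.** *Whp, every face has degree at least $k-d$.*

*Proof.* The vertices that complete a face $\sigma$ to a cell in $S_1,\dots,S_k$ are independent and uniform in $[n]\setminus\sigma$. Given its predecessors, each one repeats a predecessor with probability at most $k/(n-d)$. So $d+1$ repeats occur with probability at most $2^k(k/(n-d))^{d+1}=o(n^{-d})$. There are at most $n^d$ faces. ∎

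**Lemma 4.** *Whp, $w_\rho(U)\le3\sqrt k\,|U|$ for every ridge $\rho$ and every $U\subseteq[n]\setminus\rho$ with $|U|\le n/\sqrt k$.*

*Proof.* Write $s=\sqrt k$, $u=|U|\ge1$, $x=su/n\le1$ and $r=\lceil3su\rceil$. Any $j$ given pairs in $U$ all belong to a uniform perfect matching with probability at most
$$
\frac1{(m-1)(m-3)\cdots(m-2j+1)}\le(2/n)^j .
$$
(The probability is zero unless the pairs are disjoint, so we may assume $2j\le u$.) There are at most $ku^2/2$ ways to choose a pair in $U$ and one of the $k$ matchings. Hence
$$
\Pr[w_\rho(U)\ge r]\le\Big(\frac{eku^2}{2r}\Big)^r\Big(\frac2n\Big)^r\le\Big(\frac{ex}3\Big)^{3su}.
$$
The number of pairs $(\rho,U)$ with $|U|=u$ is at most $n^{d-1}\binom nu\le\binom nu^d\le(es/x)^{du}$.

Since $s\ge100d^2$, we have $d\ln(es)\le2d\sqrt s\le s/5$. Also $(e/3)^3<e^{-1/4}$. So $(es)^d(e/3)^{3s}\le e^{-s/20}\le1/2$, and the failure probability for size $u$ is at most
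$$
\big(x^{3s-d}/2\big)^u\le x\,2^{-u}=\frac sn\,u\,2^{-u}.
$$
The sum over $u$ is at most $2s/n=o(1)$. ∎

The next lemma is our only use of the greedy stage. It applies to every set of cells, whatever its size or shape.

**Lemma 5.** *For every set $F$ of cells, $\mathbb E\,e^{-|S_1\cap F|}\le2e^{-a|F|/n}$.*

*Proof.* Let $N=\binom n{d+1}$, $D=(d+1)n$ and $T=\lceil N/(2D)\rceil$. The set $\Gamma(\tau)$ of cells that conflict with a cell $\tau$ has size at most $D$.

We first work without conditioning on success. Run the greedy stage by drawing independent uniform cells $\tau_1,\tau_2,\dots$ and keeping each one that conflicts with no cell kept earlier. The first $T$ draws cover at most $(d+1)T\le\frac12\binom nd$ faces, so a successful run processes all of them.

Call a draw *fresh* if it conflicts with no earlier draw. Fresh draws are distinct and are kept. Let $Z_t(F)$ be the number of fresh draws among $\tau_1,\dots,\tau_t$ that lie in $F$. We claim that
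$$
\mathbb E\,e^{-Z_t(F)}\le e^{-t|F|/(4N)}\qquad\text{for all $F$ and all }0\le t\le T. \tag{1}
$$

This is trivial for $t=0$. Suppose it holds for some $t<T$, so that $tD\le N/2$. Given $\tau_1=\tau$, the variable $Z_{t+1}(F)$ is distributed as $\mathbf 1_F(\tau)+Z_t(F\setminus\Gamma(\tau))$. Therefore
$$
\mathbb E\,e^{-Z_{t+1}(F)}\le e^{-t|F|/(4N)}\;\mathbb E_\tau\,e^{y(\tau)-\mathbf 1_F(\tau)},
\qquad y(\tau)=\frac{t\,|F\cap\Gamma(\tau)|}{4N}.
$$
Here $0\le y\le1/8$. Conflict is symmetric, so $\mathbb E_\tau y\le tD|F|/(4N^2)\le|F|/(8N)$. For $0\le y\le1/8$ and $b\in\{0,1\}$ we have $e^{y-b}\le1+2y-b/2$. Thus
$$
\mathbb E_\tau\,e^{y(\tau)-\mathbf 1_F(\tau)}\le1+\frac{|F|}{4N}-\frac{|F|}{2N}\le e^{-|F|/(4N)},
$$
which proves (1).

At $t=T$, the bound in (1) is at most $e^{-|F|/(8D)}=e^{-a|F|/n}$. On success, $|S_1\cap F|\ge Z_T(F)$. Success has probability at least $1/2$, so conditioning on it costs at most a factor $2$. ∎

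Say that a set $B$ of faces is *covered by $q$ ridges* if there are $q$ ridges such that every face of $B$ contains one of them.

**Lemma 6.** *Whp, for every $q\ge0$ and every set $B$ of faces covered by $q$ ridges,*
$$
w(\delta B)\ge\frac{ak}n|\delta B|-qn .
$$

*Proof.* If $q=0$, then $B$ is empty. For fixed $q\ge1$ and $B$, Lemma 5 and independence give $\mathbb E\,e^{-w(\delta B)}\le2^ke^{-ak|\delta B|/n}$. By Markov's inequality, the stated bound fails with probability at most $2^ke^{-qn}$.

To specify $B$, choose $q$ ridges and a set of faces through each. This gives at most $(n^{d-1}2^n)^q$ choices. The total failure probability is at most
$$
2^k\sum_{q\ge1}\big(n^{d-1}(2/e)^n\big)^q=o(1). \qquad∎
$$

## 3. Coboundary expansion

We need the expansion of the complete complex, due to Meshulam and Wallach [MW] and Gromov [G]. We include the usual proof.

**Lemma 7.** *For every family $A$ of $r$-subsets of $V$, where $r\ge1$, there is $C$ with $|A+\delta C|\le(r+1)|\delta A|/|V|$.*

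*Proof.* For $v\in V$, let $C_v=\{\sigma\setminus\{v\}:v\in\sigma\in A\}$. The families $A$ and $\delta C_v$ agree on $r$-sets containing $v$. An $r$-set $\sigma$ avoiding $v$ lies in $A+\delta C_v$ exactly when $\sigma\cup\{v\}\in\delta A$. So $|A+\delta C_v|$ is the number of members of $\delta A$ that contain $v$. Now average over $v$. ∎

### Proof of Theorem 1

Assume the conclusions of Lemmas 3, 4 and 6. The rest of the argument is deterministic. The assertion depends only on $\delta A$, so by Lemma 7 we may assume
$$
|A|\le(d+1)|\delta A|/n. \tag{2}
$$

For a ridge $\rho$, put $A_\rho=\{v\notin\rho:\rho\cup\{v\}\in A\}$. Then $\sum_\rho|A_\rho|=d|A|$. Call $\rho$ *heavy* if $|A_\rho|>n/\sqrt k$, and *light* otherwise. Let $B$ consist of the faces of $A$ that contain a heavy ridge, and let $L=A\setminus B$.

**The heavy part.** The set $B$ is covered by the heavy ridges, of which there are at most $d\sqrt k\,|A|/n$. Also $|\delta B|\ge|\delta A|-|\delta L|\ge|\delta A|-n|L|$. So Lemma 6 gives
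$$
w(\delta B)\ge\frac{ak}n|\delta A|-ak|L|-d\sqrt k\,|A|. \tag{3}
$$

**The light part.** For a cell $\tau$, let $\ell(\tau)$ be the number of its faces in $L$. Let $p(\tau)$ be the number of unordered pairs of its faces with both in $A$ and at least one in $L$. Then
$$
\mathbf 1_{\delta A}(\tau)\ge\mathbf 1_{\delta B}(\tau)+\ell(\tau)-2p(\tau). \tag{4}
$$
Indeed, equality holds if $\ell(\tau)=0$, or if $\tau$ has exactly one face in $A$. Otherwise every face of $\tau$ in $A$ belongs to a counted pair. Then $2p(\tau)$ is at least the number of these faces, which is at least $\mathbf 1_{\delta B}(\tau)+\ell(\tau)$.

A counted pair has the form $\rho\cup\{u\}$, $\rho\cup\{v\}$, where $u,v\in A_\rho$ and $\tau=\rho\cup\{u,v\}$. The ridge $\rho$ is light, because it lies in a face of $L$. By Lemma 4,
$$
\sum_{i=1}^k\sum_{\tau\in S_i}p(\tau)\le\sum_{\rho\text{ light}}w_\rho(A_\rho)\le3d\sqrt k\,|A|.
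$$
Each face of $L$ lies in exactly one cell of each $S_i$. So summing (4) over the cells of $S_1,\dots,S_k$ gives
$$
w(\delta A)\ge w(\delta B)+k|L|-6d\sqrt k\,|A|. \tag{5}
$$

**Conclusion.** Every cell of $\delta A$ contains a face of $A$. So by Lemma 3, forgetting multiplicities costs
$$
w(\delta A)-|X\cap\delta A|\le\sum_{\sigma\in A}(k-\deg\sigma)\le d|A|. \tag{6}
$$
Combine (3), (5) and (6), using $a\le1$, and then apply (2):
$$
|X\cap\delta A|\ \ge\ \frac{ak}n|\delta A|-8d\sqrt k\,|A|
\ \ge\ \big(ak-8d(d+1)\sqrt k\big)\frac{|\delta A|}n
\ \ge\ \frac{ak}{2n}|\delta A|.
$$
The last step holds because $\sqrt k\ge128d(d+1)^2$. ∎

### Proof of Theorem 2(i)

Assume the conclusion of Theorem 1. Let $Y=X_\rho$, $r=d-|\rho|$ and $V=[n]\setminus\rho$. Let $f$ be the number of $r$-dimensional simplices of $Y$.

Given a family $A$ of $r$-subsets of $V$, consider the set of faces $\hat A=\{\rho\cup\sigma:\sigma\in A\}$. Its coboundary in $[n]$ is $\{\rho\cup\tau:\tau\in\delta A\}$, where $\delta A$ is taken in $V$. So Theorem 1, applied to $\hat A$, gives
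$$
\|\delta_YA\|\ge\frac{ak\,|\delta A|}{2nf}.
$$
Every $r$-set has degree at most $k$ in $Y$, so Lemma 7 gives
$$
\|[A]\|\le\frac{k\,|\delta A|}{|V|f}.
$$
Hence $h(Y)\ge a|V|/(2n)\ge a/3=1/(24(d+1))$. ∎

Theorem 1 and Lemma 7 also give the counting form of expansion, with the linear growth in $k$ noted in [LLR]:
$$
|X\cap\delta A|\ge\frac{k}{16(d+1)^2}\min_C|A+\delta C|.
$$

## 4. The spectral clause

We prove Theorem 2(ii). The argument is a standard switching martingale, followed by a weak form of the Bilu–Linial converse to the expander mixing lemma [BL], which we prove directly.

We use Azuma's inequality: a martingale with $j$ increments, each at most $b$ in absolute value, ends at distance at least $t$ from its starting value with probability at most $2e^{-t^2/(2jb^2)}$.

For a ridge $\rho$, let $M$ be the sum of the adjacency matrices of its $k$ matchings. Put $Q=M-\frac kmJ$, where $J$ is the all-ones matrix, and put $\alpha=9k^{3/4}$.

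**Step 1: discrepancy.** We show that whp, for all ridges $\rho$ and all $U,V\subseteq[n]\setminus\rho$,
$$
|\mathbf 1_U^{\mathsf T}Q\mathbf 1_V|\le\alpha(|U|+|V|). \tag{7}
$$
Let $W=U\cup V$ and $Z=\mathbf 1_U^{\mathsf T}M\mathbf 1_V$, so that $0\le Z\le2w_\rho(W)$. If $|W|\le n/\sqrt k$, then on the event of Lemma 4 both $Z$ and $k|U||V|/m$ lie in $[0,6\sqrt k\,|W|]$. This gives (7).

Suppose $|W|>n/\sqrt k$. Reveal the partners of the vertices of $W$ in each matching, one at a time, in $k|W|$ steps. Transposing two possible partners of the current vertex gives a bijection between the corresponding sets of completions. This bijection replaces two edges by two others, so it changes $Z$ by at most $4$. The Doob martingale of $Z$ therefore has increments at most $4$, and
$$
\Pr\big[|Z-\mathbb EZ|\ge8k^{3/4}|W|\big]\le2e^{-2\sqrt k\,|W|}\le2e^{-2n}.
$$
The mean $\mathbb EZ=k(|U||V|-|U\cap V|)/(m-1)$ differs from $k|U||V|/m$ by at most $2k\le k^{3/4}|W|$. A union bound over at most $n^{d-1}4^n$ triples $(\rho,U,V)$ proves (7).

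**Step 2: operator norm.** Let $x,y$ be unit vectors with nonnegative entries. For $\theta>0$ put
$$
g(\theta)=\sum_{u,v}Q_{uv}\min(\theta x_u^2,\;y_v^2/\theta).
$$
Apply (7) to $U=\{u:\theta x_u^2>t\}$ and $V=\{v:y_v^2/\theta>t\}$, and integrate over $t>0$. This gives $|g(\theta)|\le\alpha(\theta+1/\theta)$. The absolute row and column sums of $Q$ are at most $2k$, so also $|g(\theta)|\le2k\min(\theta,1/\theta)$.

Both bounds are symmetric under $\theta\mapsto1/\theta$. Using the identity $\int_0^\infty\min(p\theta,q/\theta)\,\frac{d\theta}\theta=2\sqrt{pq}$ twice, we get
$$
|x^{\mathsf T}Qy|=\frac12\left|\int_0^\infty g(\theta)\frac{d\theta}\theta\right|
\le\int_1^\infty\min\Big(2\alpha\theta,\frac{2k}\theta\Big)\frac{d\theta}\theta
\le4\sqrt{\alpha k}=12k^{7/8}.
$$
The positive and negative parts of a unit vector have norms summing to at most $\sqrt2$. Hence $\|Q\|_{\rm op}\le24k^{7/8}$.

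**Step 3: normalization.** By Lemma 3, the simple graph $X_\rho$ has minimum degree at least $k-d$. Its adjacency matrix differs from $M$ by a symmetric matrix with absolute row sums at most $d$. So its normalized adjacency matrix is within operator norm
$$
\frac{24k^{7/8}+d}{k-d}\le25k^{-1/8}
$$
of a matrix of rank one. This bounds its second singular value, which is $\lambda(X_\rho)$. ∎

## 5. Remark: the completion stage can be omitted

It is suggested in [LLR, Section 4] that the greedy stage alone should give coboundary expanders. The proof above confirms this. For the same $n$, let each $S_i$ be the output of the greedy stage, conditioned on not aborting.

By symmetry, $S_i$ misses a given face with probability $O(n^{-\gamma})$. Counting a miss as a repeat, the proof of Lemma 3 gives minimum degree at least $k-b$, where $b=\lceil d/\min(\gamma,1)\rceil$. Lemma 4 still holds, because completing an invariant random matching uniformly at random gives a uniform perfect matching. Lemmas 5 and 6 are unchanged.

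In (5), the term $k|L|$ becomes $(k-b)|L|$, which for large $k$ still absorbs the term $ak|L|$ in (3). In (6), $d|A|$ becomes $b|A|$. So Theorem 1 and Theorem 2(i) hold for this model too, for all $k$ that are large enough in terms of $d$.
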